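# Thom polynomials of Morin singularities: asymptotics, positivity, and multiple points

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a closed asymptotic formula, with an explicit exponentially small error, for the coefficients of the Thom series of the Morin singularity $A_d$. It holds for every $d$, in both the Chern monomial basis and the Schur basis. Consequently Rimányi's positivity conjecture holds for every $d$ apart from an explicit finite set of coefficients, which we leave undecided. We also disprove Rimányi's conjecture identifying the residual polynomials of multiple-point formulas with Morin Thom polynomials. It fails for ninefold points.

## 1. Introduction

Let $J_d(n,n+\ell)$, $\ell\ge0$, be the space of $d$-jets of maps $(\mathbb C^n,0)\to(\mathbb C^{n+\ell},0)$. The Morin singularity $A_d=\Sigma^{1,\dots,1}$ is the set $\Theta_d$ of jets with local algebra $\mathbb C[t]/(t^{d+1})$. Its Thom polynomial $\mathrm{Tp}_d^\ell$ is the equivariant class of $\overline{\Theta}_d$. It is a polynomial, independent of $n$, in the Chern classes $c_j$ of target minus source. We put $c_0=1$ and $c_j=0$ for $j<0$.

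Fix $d\ge2$ and set
$$\Lambda=\{k\in\mathbb Z^d:\textstyle\sum k_j=0\},\qquad \Lambda^+=\{i\in\Lambda:i_1\ge\dots\ge i_d\}.$$
There are integers $\kappa_i,\sigma_i$, independent of $\ell$ [BS1, FR], such that
$$\mathrm{Tp}_d^\ell=\sum_{i\in\Lambda^+}\kappa_i\,c_{\ell+1+i_1}\cdots c_{\ell+1+i_d}
=\sum_{i\in\Lambda^+}\sigma_i\det\big(c_{\ell+1+i_a+b-a}\big)_{a,b=1}^d .$$
They are the Chern and Schur coefficients of the *Thom series* of $A_d$. Call $h(i)=-i_d\ge0$ the *depth* of $i$. The index $i$ contributes to $\mathrm{Tp}_d^\ell$ when $h(i)\le\ell+1$. Only finitely many indices have a given depth.

### Previous results

Fehér and Kőműves [FK] sought closed formulas for Thom–Boardman classes. They found them for two families of second order, and conjectured Schur positivity in general. Pragacz and Weber [PW] proved that conjecture. For Morin singularities a stronger statement is expected.

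**Positivity conjecture** (Rimányi [R1]). All $\kappa_i$ are nonnegative.

Fehér and Rimányi [FR, §13] conjecture that all $\kappa_i$ are strictly positive. They also ask for closed formulas for the whole family $A_d$.

Bérczi and Szenes [BS1] expressed $\mathrm{Tp}_d^\ell$ as an iterated residue. Their formula contains the multidegree of a Borel orbit closure, which they computed for $d\le6$. They verified the positivity conjecture for $d\le4$. Individual polynomials have also been computed and found positive, such as those with $\ell=0$ and $d\le8$ [R1]. Bérczi [B] gives another residue formula, using non-reductive quotients. The positivity conjecture is discussed as a conjecture in [R2, BF]. I know of no earlier positivity theorem or asymptotic formula covering almost all coefficients for arbitrary $d$.

### New results

Write $z^k=\prod z_j^{k_j}$ and $\omega=(1,2,\dots,d)$. Let $V_i$ be the irreducible $\mathrm{GL}_d$-module of highest weight $i$, with weight spaces $V_i[k]$. Put
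$$M_i=\sum_{k\in S_d\cdot i}\omega^{-k},\qquad \chi_i=\sum_{k\in\Lambda}\dim V_i[k]\;\omega^{-k}.$$
These are the monomial and Schur functions of index $i$, evaluated at $(1,\frac12,\dots,\frac1d)$.

**Theorem A.** *For every $d\ge2$ and every $i\in\Lambda^+$ of depth $h$,*
$$\left|\frac{d\,\kappa_i}{M_i}-1\right|\le(4d)^{3d^2}e^{-h/(64d^2)},\qquad
\left|\frac{d\,\sigma_i}{\chi_i}-1\right|\le(dh+1)^{\binom d2}(4d)^{3d^2}e^{-h/(64d^2)}.$$

For example, the coefficient of $c_8c_1$ in $\mathrm{Tp}_3^2$ is $60$ [R2]. Here $i=(5,-2,-3)$ and $M_i/3\approx60.4$.

**Corollary.** *If $h(i)>192\,d^4\log(4d)$, then $\kappa_i>0$. Hence, for every $d$, all but finitely many Chern coefficients of the Thom series of $A_d$ are strictly positive. The positivity conjecture for $A_d$ in all relative dimensions is equivalent to its single case $\ell=\lceil192\,d^4\log(4d)\rceil$.*

Indeed, in this range the first error bound is less than $1$, and every remaining index contributes to the stated polynomial. This is not a proof of the full conjecture. The coefficients of small depth, including those visible at $\ell=0$, are not decided here.

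Our second result concerns a finite, locally stable map $F:M\to N$ of relative dimension $\ell\ge1$. Let $N_q\subset N$ be the set of points with $q$ distinct preimages. Kazarian's multiple-point formula [K] (see [O] for an algebraic treatment) reads
$$q!\,[\overline{N_q}]=\sum_{\pi}\ \prod_{J\in\pi}F_*R^\ell_{|J|}(c(F)).\tag{1}$$
Here $\pi$ runs over the set partitions of $\{1,\dots,q\}$, and $c(F)=c(F^*TN-TM)$. The $R_q^\ell$ are universal *residual polynomials*. Rimányi's multiple-point conjecture (see [MR] and [BS2, §1]) states that
$$R_q^\ell=(-1)^{q-1}(q-1)!\;\mathrm{Tp}_{q-1}^{\ell-1}.\tag{2}$$
Marangell and Rimányi [MR] established this for small $q$. Up to normalization, it is asserted for all $q$ in the preprint [BS2, Theorem 1.2].

**Theorem B.** *Identity (2) is false for $q=9$, $\ell=3$. More precisely, there is a finite, locally stable morphism of smooth quasi-projective varieties, of relative dimension $3$, for which (1) with $q=9$ fails whenever $R_9^3$ is a scalar multiple of $\mathrm{Tp}_8^2$, whatever the polynomials $R^3_1,\dots,R^3_8$ are.*

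The two proofs are independent. For Theorem A, we show that differences of neighbouring normalized Laurent coefficients come from the boundary of the Borel orbit. An inequality for superadditive sequences makes every boundary contribution exponentially small. No classification of the boundary is needed.

## 2. The residue formula and the boundary of the orbit

Let $W$ be the vector space of commutative products on $\mathbb C^d$ of the form
$$e_m\cdot e_r=\sum_{l\ge m+r}y^l_{mr}\,e_l .$$
Its coordinates are the $y^l_{mr}$ with $m\le r$ and $m+r\le l\le d$. Call a coordinate *resonant* if $l=m+r$.

Let $B$ be the group of invertible linear maps with $be_j\in\langle e_j,\dots,e_d\rangle$ for all $j$. It acts on $W$ by
$$(b\mu)(u,v)=b\,\mu(b^{-1}u,b^{-1}v).$$
Its diagonal torus $T$ scales $y^l_{mr}$ with weight $w(y^l_{mr})=z_l-z_m-z_r$. Since $T$ contains the scalars, $T$-stable subvarieties are cones.

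Let $\mu_0$ be the product $e_m\cdot e_r=e_{m+r}$, where $e_j=0$ for $j>d$, and put $X=\overline{B\mu_0}$. The stabilizer of $\mu_0$ is $\mathrm{Aut}(\mathbb C[t]/(t^{d+1}))$, of dimension $d$. Therefore
$$\dim X=\nu:=\binom d2 .$$

For a $T$-stable cycle $Y$ in $W$, let $E_Y(z)$ be its multidegree divided by the product of all the weights of $W$. Set
$$\Delta=\prod_{m<l}(z_l-z_m),\qquad K=\Delta\,E_X .$$
We expand all rational functions in the region $|z_1|\ll\dots\ll|z_d|$. As $K$ has degree zero, $K=\sum_{k\in\Lambda}K_kz^k$.

**The Bérczi–Szenes theorem** ([BS1]; formula (7.26) in the arXiv version). *For all $n\ge1$ and $\ell\ge0$, the class of $\overline\Theta_d\subset J_d(n,n+\ell)$ is*
$$\mathrm{Tp}_d^\ell=\sum_{k\in\Lambda}K_k\,c_{\ell+1+k_1}\cdots c_{\ell+1+k_d}.$$

In [BS1] the products are written dually, as maps $\mathbb C^d\to\mathrm{Sym}^2\mathbb C^d$, and all linear forms have the opposite sign. This does not change $K$.

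Collecting monomials gives the first identity below. Young's rule gives the second, since Kostka numbers are weight multiplicities:
$$\kappa_i=\sum_{k\in S_d\cdot i}K_k,\qquad \sigma_i=\sum_{k\in\Lambda}\dim V_i[k]\;K_k.\tag{3}$$

We use two standard facts about an irreducible $T$-stable subvariety $Y\subset W$ [MS, §8.5].

**(E1)** We can write $E_Y=\sum_S n_S\prod_{y\in S}w(y)^{-1}$, with $n_S\ge0$ and $\sum n_S=\deg Y$. Each $S$ is a set of $\dim Y$ coordinates, none of which vanishes identically on $Y$.

**(E2)** If a coordinate $y$ does not vanish identically on $Y$, then $w(y)E_Y=E_{\operatorname{div}(y|_Y)}$. This divisor is effective and has total degree $\deg Y$.

Fact (E1) follows from Gröbner degeneration to coordinate subspaces. A coordinate vanishing on $Y$ lies in the initial ideal, so it occurs in no $S$. Fact (E2) follows from the exact sequence for multiplication by $y$ on $\mathbb C[Y]$. Our convention is $\deg\{0\}=1$.

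**Lemma 1.** $\deg X\le(d+1)^\nu$.

*Proof.* On the vector space of triangular matrices containing $B$, consider the map
$$g\longmapsto\big((u,v)\mapsto\operatorname{adj}(g)\,\mu_0(gu,gv)\big).$$
It is homogeneous of degree $d+1$. For invertible $g$ its value is $\det(g)\cdot(g^{-1}\mu_0)$, so its image is dense in $X$. It remains dominant on a general linear subspace of dimension $\nu$. Pulling back $\nu-1$ general hyperplanes and applying Bézout's inequality gives $\deg X\le(d+1)^{\nu-1}$. ∎

Call $\zeta\in\mathbb R^d$ *admissible* if
$$\zeta_1=0,\qquad\zeta_d=1,\qquad\zeta_{m+r}\ge\zeta_m+\zeta_r\quad(m+r\le d).$$
An admissible sequence is nondecreasing.

**Lemma 2.** *Let $Y\subset X$ be irreducible, and suppose some resonant coordinate vanishes identically on $Y$. Then there is an admissible $\zeta$ such that $\zeta_{m+r}=\zeta_m+\zeta_r$ whenever $y^{m+r}_{mr}$ does not vanish identically on $Y$.*

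*Proof.* Take a general point $\mu\in Y$. By curve selection, there is $b\in B(\mathbb C((s)))$ with $b\mu_0\to\mu$ as $s\to0$. If $t_1,\dots,t_d$ are the diagonal entries of $b$, then
$$y^{m+r}_{mr}(b\mu_0)=t_{m+r}/(t_mt_r).$$
Put $\zeta_j=\operatorname{ord}t_j-j\operatorname{ord}t_1$. Then $\zeta_1=0$ and $\zeta_{m+r}\ge\zeta_m+\zeta_r$, with equality exactly when $y^{m+r}_{mr}(\mu)\ne0$. At least one inequality is strict. Thus $\zeta$ is nonzero and nondecreasing, so $\zeta_d>0$. Divide by $\zeta_d$. ∎

## 3. Superadditive sequences

For a vector $v$, write $\bar v_r=(v_1+\dots+v_r)/r$. The next lemma is a quantitative form of the known inequality $\sum_{j\le n}\zeta_j/j\le\zeta_n$ for superadditive sequences (Asian Pacific Mathematics Olympiad, 1999).

**Lemma 3.** *Let $\zeta$ be admissible and put $u_j=\zeta_j/j$. Then $0\le u_j\le2/d$. For $1\le r<d$,*
$$\bar u_d-\bar u_r\ge\frac1{2d}\Big(1-\frac rd\Big)\bar u_r
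\qquad\text{and}\qquad
\bar u_d-\bar u_r\ge\frac1{2d^3}.$$

*Proof.* We have $\lfloor d/j\rfloor\zeta_j\le1$ and $j\lfloor d/j\rfloor\ge d/2$. This gives the bound on $u_j$.

Define
$$\delta_n=\zeta_n-\sum_{j\le n}u_j=n(u_n-\bar u_n),\qquad s_n=\frac{\delta_1+\dots+\delta_n}{n+1}.$$
Then $\delta_1=s_1=\bar u_1=0$. For $n\ge2$,
$$\bar u_n-\bar u_{n-1}=\frac{\delta_n}{n(n-1)},\qquad\delta_n=(n+1)s_n-ns_{n-1}.\tag{4}$$

Summing $\zeta_j+\zeta_{n-j}\le\zeta_n$ over $0<j<n$ gives $2\sum_{j\le n}\zeta_j\le(n+1)\zeta_n$. Hence
$$(n+1)s_n=2\sum_{j\le n}\zeta_j-(n+1)\sum_{j\le n}u_j\le(n+1)\delta_n .$$
So $s_n\le\delta_n$, and (4) shows that $0=s_1\le s_2\le\dots\le s_d$. For $n\ge2$, summing (4) now gives
$$\bar u_n=\frac{(n+1)s_n}{n(n-1)}+\sum_{j=2}^{n-1}\frac{2s_j}{j(j-1)}\le\Big(2-\frac1n\Big)s_n.\tag{5}$$

In particular $\bar u_r\le2s_r$ for every $r$. Therefore
$$\bar u_d-\bar u_r=\sum_{n=r+1}^d\frac{\delta_n}{n(n-1)}\ge s_r\Big(\frac1r-\frac1d\Big)\ge\frac{\bar u_r}{2d}\Big(1-\frac rd\Big).$$
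Also, (5) gives $1/d=u_d=\bar u_d+\delta_d/d\le2\delta_d$. The term $n=d$ of the last sum is thus at least $1/(2d^3)$, and the other terms are nonnegative. ∎

Set $\eta=1/(128d^3)$.

**Lemma 4.** *For an admissible $\zeta$, put $\rho_j=j-\zeta_j/8-\eta$ and $x_j=\rho_j/j$. Then:*

(a) *$\frac12\le\rho_1<\dots<\rho_d\le d$, and $x_d/x_1\le1-\frac1{9d}$.*

(b) *$\rho_l-\rho_m-\rho_r\ge\eta$ if $l>m+r$, or if $l=m+r$ and $\zeta_l=\zeta_m+\zeta_r$.*

(c) *$x^{-i}\le e^{-h(i)/(64d^2)}$ for every $i\in\Lambda^+$.*

*Proof.* Parts (a) and (b) follow from $0\le\zeta_j\le1$, $x_1\le1$, and
$$x_1-x_d\ge\frac1{8d}-\eta\ge\frac1{9d}.$$

For (c), put
$$v_j=-\log x_j=-\log(1-u_j/8-\eta/j).$$
For $0\le t\le\frac12$ we have $t\le-\log(1-t)\le t+t^2$. Hence $v_j=u_j/8+g_j$, where
$$0\le g_j\le\frac{u_j^2}{64}+2\eta\le\frac{u_j}{32d}+2\eta .$$
Let $r<d$. Since the $g_j$ are nonnegative, $\bar g_d\ge(r/d)\bar g_r$. The first inequality of Lemma 3 gives
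$$\bar g_r-\bar g_d\le\Big(1-\frac rd\Big)\frac{\bar u_r}{32d}+2\eta\le\frac{\bar u_d-\bar u_r}{16}+2\eta .$$
The second inequality then gives
$$\bar v_d-\bar v_r\ge\frac{\bar u_d-\bar u_r}{16}-2\eta\ge\frac1{64d^3}.$$

Because $\sum i_j=0$, summation by parts yields
$$\log x^{-i}=\sum_j i_jv_j=\sum_{r=1}^{d-1}r(i_r-i_{r+1})(\bar v_r-\bar v_d).$$
The numbers $r(i_r-i_{r+1})$ are nonnegative and have sum $d\,h(i)$. This proves (c). ∎

## 4. Proof of Theorem A

Normalize the Laurent coefficients by $a(k)=K_k\,\omega^k$. Let $\varepsilon_1,\dots,\varepsilon_d$ be the standard basis of $\mathbb Z^d$.

**Step 1: differences come from the boundary.** For $2\le l\le d$, consider the effective divisor
$$D_l=\sum_{j=1}^{l-1}\operatorname{div}\big(y^{j+1}_{1j}|_X\big).$$
It has degree $(l-1)\deg X$. The weights of these coordinates add up to $z_l-lz_1$. By (E2),
$$(z_l-lz_1)K=\Delta E_{D_l}.$$
Taking the coefficient of $z^{k+\varepsilon_1}$ gives
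$$a(k+\varepsilon_1-\varepsilon_l)-a(k)=\frac{\omega^k}{l}\,[z^{k+\varepsilon_1}]\,\Delta E_{D_l}.\tag{6}$$

**Step 2: the boundary estimate.** Let $Y$ be a component of $D_d$. This includes the components of every $D_l$. It is $T$-stable, has dimension $\nu-1$, and satisfies the hypothesis of Lemma 2. Choose $\zeta$ by that lemma, and let $\rho_Y,x_Y$ be the vectors of Lemma 4.

Every coordinate $y$ not vanishing identically on $Y$ satisfies $w(y)(\rho_Y)\ge\eta$. For such a coordinate, the series
$$\frac1{z_l-z_m-z_r}=\sum_{s\ge0}\frac{(z_m+z_r)^s}{z_l^{s+1}}$$
has nonnegative coefficients and converges at $\rho_Y$ to at most $\eta^{-1}$. By (E1), the series $E_Y$ has nonnegative coefficients and converges at $\rho_Y$ to at most $\eta^{1-\nu}\deg Y$.

The absolute values of the terms of $\Delta$ at $\rho_Y$ have sum at most $(2d)^\nu$. Also $(\rho_Y)_1\ge\eta$. Consequently
$$\big|[z^{k+\varepsilon_1}]\,\Delta E_Y\big|\le(2d/\eta)^\nu\,\deg Y\;\rho_Y^{-k}.$$

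Put
$$C=(384d^5)^\nu,\qquad \phi(k)=\max_Y x_Y^{-k}.$$
We have $2d(d+1)/\eta\le384d^5$. Summing over the components in (6) and using Lemma 1 gives
$$|a(k+\varepsilon_1-\varepsilon_l)-a(k)|\le C\phi(k)\qquad(k\in\Lambda,\ 2\le l\le d).\tag{7}$$

**Step 3: a common limit.** Let $\tau=\varepsilon_1-\varepsilon_d$. By Lemma 4(a),
$$\phi(k+s\tau)\le\Big(1-\frac1{9d}\Big)^s\phi(k)\qquad(s\ge0).$$
By (7) with $l=d$, the limit $L(k)=\lim_{s\to\infty}a(k+s\tau)$ exists, and
$$|a(k)-L(k)|\le9dC\phi(k).$$
Apply (7) at $k+s\tau$ and let $s\to\infty$. This shows $L(k+\varepsilon_1-\varepsilon_l)=L(k)$ for every $l$. The vectors $\varepsilon_1-\varepsilon_l$ generate $\Lambda$, so $L(k)$ is a constant $L$. Thus
$$|K_k-L\omega^{-k}|\le9dC\max_Y\rho_Y^{-k}\qquad(k\in\Lambda).\tag{8}$$

**Step 4: symmetrization.** Let $i\in\Lambda^+$ have depth $h$, and let $k\in\Lambda$ lie in the convex hull of $S_d\cdot i$. The entries of $\rho_Y$ increase. The rearrangement inequality and Lemma 4(c) therefore give
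$$\rho_Y^{-k}\le\rho_Y^{-i}\le\omega^{-i}e^{-h/(64d^2)}.$$
This applies to all permutations of $i$ and to all weights of $V_i$. Moreover $\omega^{-i}\le M_i\le\chi_i$. From (3) and (8) we obtain
$$\Big|\frac{\kappa_i}{M_i}-L\Big|\le9d\,d!\,C\,e^{-h/(64d^2)},\qquad
\Big|\frac{\sigma_i}{\chi_i}-L\Big|\le9d\,(\dim V_i)\,C\,e^{-h/(64d^2)}.\tag{9}$$

**Step 5: the value of $L$.** For a one-dimensional source, $\Theta_d=\{0\}$, so its class is the Euler class of the jet space. Give the source the weight $-1$ and the target the weights $(t-1,0,\dots,0)$. Then $c_j=t$ for every $j\ge1$, and
$$\mathrm{Tp}_d^\ell(t,t,\dots)=(d!)^\ell\,t(t+1)\cdots(t+d-1).$$
The coefficient of $t$ on the left is the coefficient of the monomial $c_{d(\ell+1)}$. With $h=\ell+1$ and $i=((d-1)h,-h,\dots,-h)$, we get
$$\kappa_i=\frac{(d!)^h}{d},\qquad M_i=(d!)^h\sum_{j=1}^dj^{-dh}.$$
Letting $h\to\infty$ in (9) shows that $L=1/d$.

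Finally, multiply (9) by $d$ and use
$$9d^2\,d!\,C\le(4d)^{d+2+5\nu}\le(4d)^{3d^2}.$$
Since $i_1-i_d\le dh$, Weyl's dimension formula gives $\dim V_i\le(dh+1)^\nu$. This proves both estimates. ∎

## 5. Proof of Theorem B

We use an algebra of length nine that is smoothable but is not a limit of curvilinear algebras. The dimension count below follows Iarrobino's method [I]. The device of adding one target coordinate with its own weight is as in [MR].

### Six quadrics in four variables

Let $\Omega$ be the set of linearly independent sextuples $f=(f_1,\dots,f_6)$ of quadratic forms in $x_1,\dots,x_4$ whose ideal contains every cubic form. It is Zariski open in the space of sextuples, and it contains
$$f^0=(x_1^2,\ x_1x_2,\ x_2^2,\ x_3^2,\ x_3x_4,\ x_4^2).$$
For $f\in\Omega$, the algebra $\mathbb C[x]/(f)$ has Hilbert function $(1,4,4)$ and length $9$.

**Lemma 5.** *For every $f\in\Omega$, the scheme $V(f)$ is a flat limit of nine distinct points of $\mathbb C^4$.*

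*Proof.* We have $V(f^0)=Z\times Z$, where $Z=V(u^2,uv,v^2)\subset\mathbb C^2$. The scheme $Z$ is a limit of three distinct points, so $Z\times Z$ is smoothable.

The normal module of $Z$ has dimension $6$. The conormal module of a product is the direct sum of the pullbacks of the two conormal modules. Hence the tangent space of $\mathrm{Hilb}^9(\mathbb C^4)$ at $Z\times Z$ has dimension $6\cdot3+3\cdot6=36$. This equals the dimension of the smoothable component, so that component contains a neighbourhood of $Z\times Z$. Its preimage in the irreducible variety $\Omega$ is closed and contains a nonempty open set. It is therefore all of $\Omega$. ∎

**Lemma 6.** *The polynomial $\mathrm{Tp}_8^2$ vanishes at $c=(1+2a)^6/(1+a)^4$.*

*Proof.* Let $\mathcal C$ be the closure of the set of ideals supported at $0\in\mathbb C^4$ with quotient $\mathbb C[t]/(t^9)$. These ideals correspond to regular $8$-jets of curves modulo reparametrization. So $\mathcal C$ is irreducible of dimension $32-8=24$, and its non-curvilinear part has dimension at most $23$.

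The ideals $(f)$ with $f\in\Omega$ are not curvilinear. They form an open subset of $\mathrm{Gr}(6,10)$, which has dimension $24$. Hence $(f)\notin\mathcal C$ for general $f$.

Such an $f$ does not lie in $\overline\Theta_8\subset J_8(4,6)$. Otherwise, since $\mathcal C$ is projective, $(f)$ would be contained in an ideal belonging to $\mathcal C$. Both ideals have colength $9$, so they would be equal.

Thus the class of $\overline\Theta_8$ restricts to zero at $f$. This point is fixed by the torus with source weights $a$ and target weights $2a$. ∎

### The map

Let $P$ be the $15$-dimensional space of polynomials of degree at most $2$ on $\mathbb C^4$. Let $U\subset P^6$ consist of the sextuples whose quadratic parts lie in $\Omega$. Define
$$N=U\times P,\qquad M=\{(x,p_1,\dots,p_7)\in\mathbb C^4\times N:\ p_1(x)=\dots=p_7(x)=0\},$$
and let $F:M\to N$ be the projection. Solving for the constant terms shows that $M$ is smooth and that $\dim N-\dim M=3$.

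Locally on $U$, every cubic monomial reduces modulo $(p_1,\dots,p_6)$ to a polynomial of degree at most $2$. Hence $F$ is finite. Moreover, each algebra $\mathbb C[x]/(p_1,\dots,p_6)$ is spanned by $P$ and has length at most $9$.

In particular $P^7\to A^7$ is onto for every fibre algebra $A$ of $F$. The unfolding parameters and the constant vectors therefore span the contact normal space at every fibre. By Mather's criterion [M], $F$ is locally stable.

Let $(\alpha,\beta)\in(\mathbb C^*)^2$ act by
$$x\mapsto\alpha x,\qquad p_j\mapsto\alpha^2p_j(\alpha^{-1}\,\cdot\,)\quad(j\le6),\qquad p_7\mapsto\beta\,p_7(\alpha^{-1}\,\cdot\,).$$
Write $a,b$ for the two weights. The map $F$ is equivariant, and
$$c(F)=\frac{(1+2a)^6(1+b)}{(1+a)^4}.$$
The fixed loci in $M$ and $N$ are both $\Omega$. We restrict (1) to a general fixed point $o=(f,0)\in N$.

### The right side of (1)

By localization, $F_*1|_o$ is the ratio of the normal Euler classes of the two fixed loci:
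$$F_*1|_o=\frac{(2a)^6b}{a^4}=64a^2b.$$
Thus $F_*R(c(F))|_o=64a^2b\,R(c(F))$ for every polynomial $R$. Set partitions with at least two blocks contribute multiples of $b^2$. For $q=9$, the right side of (1) therefore restricts to
$$64a^2b\;R_9^3\!\left(\frac{(1+2a)^6}{(1+a)^4}\right)\pmod{b^2}.\tag{10}$$
By Lemma 6, this is zero if $R_9^3$ is a multiple of $\mathrm{Tp}_8^2$.

### The left side of (1)

Let $S^\circ\subset U$ be the set of sextuples with nine distinct common zeros, and let $S$ be its closure. For such a sextuple with zero set $Z$, the map $P\to\mathcal O_Z$ is onto, and $p_1,\dots,p_6$ form a basis of its kernel.

We claim that $S$ contains every homogeneous sextuple $f\in\Omega$. By Lemma 5, choose a smoothing $Z_s$ of $V(f)$. Near $s=0$ the maps $P\to\mathcal O_{Z_s}$ are onto, so their kernels form a vector bundle of rank $6$. Extend $f$ to a local frame of this bundle. For small $s\ne0$ the frame lies in $S^\circ$, which proves the claim.

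A point of $S^\circ$ is specified by nine points and a basis of a six-dimensional space, subject to open conditions. Hence $S$ is irreducible of dimension $36+36=72$. It has codimension $18$ in $U$.

Write $U=\Omega\times H$, where $H$ is the space of linear and constant terms. Its weights are $a$ and $2a$. By the claim, $S$ maps onto $\Omega$. For general $f$, its fibre is a nonempty invariant subscheme of $H$ of pure codimension $18$. By generic flatness, $[S]|_f$ is the multidegree of this fibre. The weights are positive multiples of $a$, so
$$[S]|_f=\gamma\,a^{18}\qquad\text{with }\gamma>0.$$

The ninefold locus has closure
$$\overline{N_9}=\{(p,p_7):\ p\in S,\ p_7\in\langle p_1,\dots,p_6\rangle\}.$$
Its class is $[S]$ times the Euler class of the bundle $P/\langle p_1,\dots,p_6\rangle$ on $U$. At $f$, this bundle has the weight $b$ once, and the weights $b-a$ and $b-2a$ four times each. Therefore
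$$9!\,[\overline{N_9}]\big|_o=9!\,\gamma\,a^{18}\,b\,(b-a)^4(b-2a)^4\equiv16\cdot9!\,\gamma\,a^{26}b\pmod{b^2}.\tag{11}$$
This is nonzero. Comparing (10) and (11) shows that (1) fails equivariantly if $R_9^3$ is a multiple of $\mathrm{Tp}_8^2$.

To obtain an ordinary counterexample, form the bundles with fibres $M$ and $N$ associated with the standard $(\mathbb C^*)^2$-bundle over $\mathbb P^{27}\times\mathbb P^{27}$. Their total spaces are smooth and quasi-projective. The induced map is locally $F\times\mathrm{id}$, so it is finite and locally stable. Restriction to the section defined by $o$ gives the same discrepancy in $\mathbb Q[a,b]/(a^{28},b^{28})$. ∎

**Remark.** Step 4 of the argument outlined in [BS2, §2.2] asserts that, for sufficiently generic stable maps, punctual limits of tuples of points in a fibre lie in the curvilinear component. The fibre of $F$ over $o$ is such a limit and does not lie in that component. Theorem A uses only the published result [BS1] and is unaffected.
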